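\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{s}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\dec}{\mathrm{dec}}

\begin{document}
\title[Irredundant parabolic presentations]{Irredundant parabolic presentations of the super Yangian $Y(\gl_{M|N})$ over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any composition of $M+N$, any $0^M1^N$-sequence and any commutative ring, we give a parabolic presentation of $Y_{M|N}$ in which the usual infinite families of relations among the $E$'s and among the $F$'s are replaced by an explicit list. The list is finite whenever some finite list exists, in particular whenever $2$ is invertible, and then none of its members can be omitted.
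\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Yangian $Y(\gl_N)$ has two classical descriptions, the RTT presentation and Drinfeld's presentation \cite{Dr}. Brundan and Kleshchev \cite{BK} interpolated between them with a \emph{parabolic presentation} for each composition of $N$. For Nazarov's super Yangian $Y_{M|N}$ \cite{Na}, the work of Gow \cite{Go} and Peng \cite{Pe1} led to Peng's theorem \cite[Theorem 7.2]{Pe2}, which gives such a presentation over $\mathbb C$ for every composition $\mu=(\mu_1,\dots,\mu_n)$ of $M+N$ and every $0^M1^N$-sequence $\so$. It underlies the realization of finite $W$-superalgebras of type A in \cite{Pe3}.

Peng's generators are the $D$'s, $E$'s and $F$'s of a block Gauss decomposition, and his relations are of two kinds. The relations \cite[(7.1)--(7.6)]{Pe2} describe the Levi subalgebra, its action on the $E$'s and $F$'s, and the brackets $[E,F]$. They define an auxiliary superalgebra $\tY_\mu$. The relations \cite[(7.7)--(7.16)]{Pe2} are ten infinite families of quadratic, cubic and quartic relations among the $E$'s alone or the $F$'s alone. Hu \cite{Hu} extended the theorem to algebraically closed fields of positive characteristic, adding more cubic and quartic families for characteristic $2$. In that characteristic the RTT relations only define the ordinary Yangian studied in \cite{BT}, and Chang and Hu \cite{CH} obtained a genuine super Yangian by setting the odd squares to zero.

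The goal of this article is to find out which relations of the second kind are needed, over an arbitrary commutative ring $\kk$. We write down a list $\R$ of relations among the $E$'s and prove the following.
\begin{itemize}
\item $Y_{M|N}$ is the quotient of $\tY_\mu$ by $\R$ and the transposed relations among the $F$'s (Theorem \ref{main}).
\item The list is finite if and only if $2\in\kk^\times$, or $n=1$, or $MN=0$ and $\mu\ne(1,1)$. In all other cases no finite set of relations suffices (Theorem \ref{sharp}).
\item If $2\in\kk^\times$ or $MN=0$, no member of the list can be omitted (Theorem \ref{sharp}).
\end{itemize}
Unless $\mu$ is $(1,1)$ or $(1,1,1)$, a finite list involves only the generators $E^{(1)}$, so it consists of relations of $U(\gl_{M|N})$. For example, in Drinfeld's presentation of $Y(\gl_N)$ over $\mathbb C$ with $N\ge3$, all relations among the $E$'s reduce to the Serre relations of $\gl_N$. We also determine exactly when the cubic and quartic families can be dropped (Corollary \ref{quad}).

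The result has the following limits. The relations of $\tY_\mu$ are kept in full. Irredundancy refers to our list, and we do not claim that no different list is shorter. When $2\notin\kk^\times$ and $MN>0$, we show that each of the infinitely many odd squares in $\R$ is needed, but we do not decide which of the finitely many other members follow from them.

Here is the idea. As in \cite{BK,Go,Pe2}, completeness is checked in an associated graded algebra. There we act on the relations by the $F$'s as well as by the $D$'s, so that relations of high weight produce those of lower weight, and we keep track of every division by $2$. Necessity cannot be checked in the graded algebra, since a relation that is needed there might follow from the others after deformation. We therefore construct ideals of $\tY_\mu$ itself that contain all the relations but one.

Several earlier results point in the same direction. The minimalistic presentations \cite{Le,GNW,Ue} use the Cartan action to reduce Drinfeld's presentation in characteristic $0$ to finitely many generators and relations, keeping a relation between positive generators of the two lowest levels. Damiani \cite{Da} studied the dependencies among the Drinfeld relations of quantum affine algebras. For $\mu=(1,\dots,1)$, Tsymbaliuk \cite[\S2.2]{Ts} noted that the cubic relations at odd nodes are redundant. That $\mathfrak{sl}_N$ needs a quartic relation in characteristic $2$ is shown in \cite{BGLL}. Our use of $\tY_\mu$ is modelled on \cite[Chapter 1]{Ka}, and the functional in Lemma \ref{cubic} is suggested by the wheel conditions for shuffle algebras; see \cite{Ts}.

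Section 2 defines $Y_{M|N}$ over $\kk$. Section 3 introduces the parabolic generators and $\tY_\mu$. Section 4 constructs the homomorphisms and ideals which reduce necessity to the special cases treated in Sections 5 and 6. The list $\R$ and the main theorems are in Section 7.

\section{Preliminaries}

Fix a commutative ring $\kk$ and a $0^M1^N$-sequence $\so$ with $i$-th digit $|i|$. Put
\[
\sigma_i=(-1)^{|i|},\qquad \theta_{ijh}=(-1)^{|i||j|+|i||h|+|j||h|}.
\]
All brackets are supercommutators. The Jacobi identity gives
\begin{equation}\label{assoc}
[[X,Z],W]=[X,[Z,W]]\qquad\text{whenever }[X,W]=0.
\end{equation}

\begin{definition}
The super Yangian $Y=Y_{M|N}$ over $\kk$ is generated by elements $t_{ij}^{(r)}$ ($1\le i,j\le M+N$, $r\ge1$) of parity $|i|+|j|$. In terms of $t_{ij}(u)=\delta_{ij}+\sum_r t_{ij}^{(r)}u^{-r}$, the relations are
\begin{gather}
(u-v)[t_{ij}(u),t_{hk}(v)]=\theta_{ijh}\big(t_{hj}(u)t_{ik}(v)-t_{hj}(v)t_{ik}(u)\big),\label{RTT}\\
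t_{ij}(u)\,t_{ij}(u+\sigma_i)=0\qquad\text{if }|i|\ne|j|.\label{odd}
\end{gather}
\end{definition}

Setting $(h,k)=(i,j)$ and $v=u+\sigma_i$ in \eqref{RTT} gives twice \eqref{odd}. So for $2\in\kk^\times$ this is the usual definition. In characteristic $2$ it is the algebra of \cite{CH}, as the proof of Lemma \ref{squares} shows.

We give $t_{ij}^{(r)}$ \emph{level} $r$, \emph{degree} $r-1$ and \emph{weight} $\epsilon_i-\epsilon_j$. The degree defines the loop filtration, to which $\gr$ always refers. A \emph{supermonomial} is an ordered monomial in which no odd factor is repeated.

\begin{proposition}\label{PBW}
For any fixed order, the supermonomials in the $t_{ij}^{(r)}$ form a basis of $Y$, and their symbols form a basis of $\gr Y$. The elements $e_{ij}^r=\sigma_i\gr_r t_{ij}^{(r+1)}$ satisfy
\begin{equation}\label{loop}
[e_{ij}^r,e_{hk}^s]=\delta_{jh}e_{ik}^{r+s}-(-1)^{(|i|+|j|)(|h|+|k|)}\delta_{ki}e_{hj}^{r+s},
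\end{equation}
and the odd ones have square zero.
\end{proposition}

\begin{proof}
By \eqref{RTT}, two generators can be interchanged modulo terms of lower level and no greater degree. If $|i|\ne|j|$, the coefficient of $u^{-2r}$ in \eqref{odd}, combined with \eqref{RTT}, expresses $(t_{ij}^{(r)})^2$ as an integral combination of products $t_{ij}^{(p)}t_{ij}^{(q)}$ with $p+q<2r$. Hence the supermonomials of degree at most $d$ span the $d$-th filtered piece. For $\kk=\Z$ they are independent, because they are independent over $\mathbb C$ (\cite[Theorem 1]{Go}, \cite[Proposition 2.2]{Pe2}). The general case follows by base change, and \eqref{loop} is the top part of \eqref{RTT}.
\end{proof}

In particular, the Yangian over $\Z$ embeds in the one over $\mathbb C$. So an identity with integer coefficients that holds over $\mathbb C$ holds over every $\kk$.

\section{Parabolic generators}

The composition $\mu$ divides $\{1,\dots,M+N\}$ into consecutive \emph{blocks} $B_1,\dots,B_n$. The block $B_c$ is \emph{inner} if $1<c<n$. For $1\le a<n$, the \emph{node} $a$ is the pair $(B_a,B_{a+1})$.

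The matrix $(t_{ij}(u))$ factors uniquely as $F(u)D(u)E(u)$, with $D(u)$ block diagonal and $F(u)$, $E(u)$ block lower and upper unitriangular. We index all entries by $1,\dots,M+N$, write $D'(u)=D(u)^{-1}$, and denote the coefficient of $u^{-r}$ by a superscript $(r)$. Each of $D_{ij}^{(r)}$, $E_{ij}^{(r)}$, $F_{ij}^{(r)}$ equals $t_{ij}^{(r)}$ plus products of at least two generators of total level $r$. So it has the same symbol as $t_{ij}^{(r)}$, and the supermonomials in these elements form a basis of $Y$.

If $\nu$ is coarser than $\mu$, the decomposition for $\mu$ is obtained by factoring the diagonal blocks for $\nu$. Therefore
\begin{equation}\label{refine}
{}^\mu E(u)=E^\circ(u)\,{}^\nu E(u),
\end{equation}
where $E^\circ(u)$ is the upper unitriangular factor of ${}^\nu D(u)$, and similarly for $F$.

For $i\in B_a$ and $j\in B_{a+1}$ we call $E_{ij}^{(r)}$ and $F_{ji}^{(r)}$ the \emph{letters} at node $a$. The following relations are proved over $\mathbb C$ in \cite[Lemma 3.3, Propositions 4.5, 5.1, 7.1]{Pe2}, so they hold over $\kk$. First,
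\begin{equation}\label{DD}
\begin{gathered}
\text{each block of $D(u)$ satisfies \eqref{RTT} and \eqref{odd},}\\
\text{and different blocks supercommute.}
\end{gathered}
\end{equation}
For $i,j\in B_a$, $h\in B_b$ and $k\in B_{b+1}$,
\begin{align}
(u-v)[D_{ij}(u),E_{hk}(v)]&=\delta_{jh}\sigma_j\sum_{p\in B_a}D_{ip}(u)\big(E_{pk}(v)-E_{pk}(u)\big)\notag\\
&\quad+\delta_{a,b+1}\theta_{hjk}D_{ik}(u)\big(E_{hj}(u)-E_{hj}(v)\big),\label{DE}\\
(u-v)[F_{kh}(v),D_{ji}(u)]&=\delta_{jh}\sigma_j\sum_{p\in B_a}\big(F_{kp}(v)-F_{kp}(u)\big)D_{pi}(u)\notag\\
&\quad+\delta_{a,b+1}\theta_{hjk}\big(F_{jh}(u)-F_{jh}(v)\big)D_{ki}(u).\label{DF}
\end{align}
For $E_{ij}$ at node $a$ and $F_{hk}$ at node $b$,
\begin{equation}\label{EF}
(u-v)[E_{ij}(u),F_{hk}(v)]=\delta_{ab}\theta_{ijh}\big(D_{hj}(u)D'_{ik}(u)-D_{hj}(v)D'_{ik}(v)\big).
\end{equation}
These are converted into formulas for the brackets of coefficients by the identity $(S(v)-S(u))/(u-v)=\sum_{r,s\ge1}S^{(r+s-1)}u^{-r}v^{-s}$.

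Next come the \emph{quadratic relations} among the letters $E$:
\begin{gather}
[E_{ij}^{(r)},E_{hk}^{(s)}]=\theta_{hjk}\Big(\sum_{t=1}^{s-1}-\sum_{t=1}^{r-1}\Big)E_{ik}^{(r+s-1-t)}E_{hj}^{(t)},\label{EE1}\\
[E_{ij}^{(r+1)},E_{jk}^{(s)}]-[E_{ij}^{(r)},E_{jk}^{(s+1)}]=\sigma_j\sum_{q\in B_c}E_{iq}^{(r)}E_{qk}^{(s)},\label{EE2}\\
[E_{ij}^{(r)},E_{hk}^{(s)}]=0.\label{EE3}
\end{gather}
In \eqref{EE1} both letters are at the same node. In \eqref{EE2} we have $j\in B_c$. In \eqref{EE3} the first letter is at an earlier node than the second, and $j\ne h$. Finally, for $i\in B_a$, $j\in B_{b-1}$, $k\in B_b$ and $b>a+1$,
\begin{equation}\label{root}
E_{ik}^{(r)}=\sigma_j[E_{ij}^{(r)},E_{jk}^{(1)}].
\end{equation}

We also have $(E_{ik}^{(r)})^2=0$ whenever $|i|\ne|k|$. Indeed, if $i\in B_a$, then by \eqref{refine} merging $B_{a+1},\dots,B_n$ turns $E_{ik}^{(r)}$ into a letter without changing it. Now \eqref{EE1} with $r=s$ shows that twice its square vanishes, which suffices over $\Z$. The same holds for the $F$'s, by the anti-automorphism $\tau$ of Section 4.

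\begin{definition}
Let $\tY=\tY_\mu$ be the superalgebra generated by the $D_{ij}^{(r)}$ and the letters, subject only to \eqref{DD}--\eqref{EF}. Let $\Gamma:\tY\to Y$ be the natural surjection.
\end{definition}

Let $T^+$ and $T^-$ be the free algebras on the letters $E$ and $F$. Let $Y^0\subset Y$ be the subalgebra generated by the $D$'s.

\begin{lemma}\label{tri}
The $D$'s generate a copy of $Y^0$ in $\tY$, and multiplication $T^-\otimes Y^0\otimes T^+\to\tY$ is bijective. Moreover, $\Gamma$ is injective on the span of the words containing at most one $E$ and at most one $F$.
\end{lemma}

\begin{proof}
Order the generators so that $F<D<E$, and order words by level, then length, then lexicographically. The relations give a rule $XZ\to\pm ZX+(\text{lower level})$ for all $X>Z$ that are not both $E$'s or both $F$'s. They also give a rule $X^2\to(\text{lower level})$ for each odd generator $X$ of type $D$. No rule increases the number of $E$'s or of $F$'s.

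The irreducible words with at most one $E$ and at most one $F$ belong to a basis of $Y$. So a combination of words with at most one $E$ and one $F$ which vanishes in $Y$ reduces to zero. This applies to every defining relation. It also resolves every overlap $XZW$ of two rules, because the middle factor must be a $D$. The lemma follows from the diamond lemma \cite[Theorem 1.2]{Be}.
\end{proof}

Put $I^\pm=T^\pm\cap\ker\Gamma$. Give a letter $E$ at node $a$ the \emph{block weight} $\alpha_a$, give $F$ the opposite one, and give the $D$'s block weight $0$. Write $T_\gamma$ and $I_\gamma$ for the components of $T^+$ and $I^+$, and put $\E_a=T_{\alpha_a}$. Block weights are compared coefficientwise.

By \cite[Corollary 7.9]{Pe2}, $\Gamma(T^+)$ is spanned by supermonomials in the $E_{ik}^{(r)}$ when $\kk=\mathbb C$. Uniqueness of the expansion in our basis gives the same over $\Z$, and hence over $\kk$. Therefore
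\begin{equation}\label{ker}
Y^0T_\gamma\cap\ker\Gamma=Y^0I_\gamma .
\end{equation}
Call a submodule $J\subset T_\gamma$ \emph{stable} if it is spanned by weight vectors and $JY^0\subset Y^0J$. By \eqref{DE}, \eqref{EF} and \eqref{ker}, both $T_\gamma$ and $I_\gamma$ are stable, and
\begin{equation}\label{lower}
[I_\gamma,F]\subset Y^0I_{\gamma-\alpha_a}\qquad\text{for each letter $F$ at node $a$.}
\end{equation}

\begin{lemma}\label{span}
The module $I_{2\alpha_a}$ is spanned by the relations \eqref{EE1} and the squares of the odd letters. The module $I_{\alpha_{c-1}+\alpha_c}$ is spanned by \eqref{EE2}, \eqref{EE3} and
\begin{equation}\label{EE4}
\sigma_j[E_{ij}^{(r)},E_{jk}^{(1)}]-\sigma_h[E_{ih}^{(r)},E_{hk}^{(1)}]\qquad(j,h\in B_c).
\end{equation}
\end{lemma}

\begin{proof}
These elements lie in $I^+$. By Proposition \ref{PBW}, their components of top degree span the kernel of $T^+\to\gr Y$ in the two block weights. The top component of any element of $I^+$ lies in that kernel, so we conclude by induction on the degree.
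\end{proof}

\section{Homomorphisms and ideals}

Let $\tau$ reverse all products, without signs, and send $t_{ij}(u)$ to $t_{ji}(u)$. It carries \eqref{RTT} to the form of \eqref{RTT} obtained by interchanging the two entries of the bracket, and it preserves \eqref{odd}. So it is an involutive anti-automorphism of $Y$. By uniqueness of the Gauss decomposition,
\[
\tau(D_{ij}^{(r)})=D_{ji}^{(r)},\qquad \tau(E_{ij}^{(r)})=F_{ji}^{(r)}.
\]
The last assertion of Lemma \ref{tri} shows that these formulas also define an anti-automorphism $\tau$ of $\tY$.

\begin{lemma}\label{merge}
Let $\nu$ be obtained from $\mu$ by merging $B_a$ and $B_{a+1}$. There is a homomorphism $\kappa:\tY_\mu\to\tY_\nu$, compatible with the maps to $Y$, which sends the $D$'s and the letters at node $a$ into $Y^0_\nu$, and every other letter to the letter of the same name. It satisfies
\[
\kappa(I_\gamma)\subset Y^0_\nu I_{\bar\gamma},\qquad \kappa(I^-)\subset I^-Y^0_\nu,
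\]
where $\bar\gamma$ is obtained from $\gamma$ by deleting the coefficient of $\alpha_a$.
\end{lemma}

\begin{proof}
By \eqref{refine}, the generators are related in this way inside $Y$. Each defining relation of $\tY_\mu$ becomes a combination of words with at most one $E$ and one $F$ which vanishes in $Y$. So it vanishes in $\tY_\nu$ by Lemma \ref{tri}. The inclusions follow from \eqref{ker} and its image under $\tau$.
\end{proof}

For a block weight $\beta$, define the stable submodule
\[
I_\beta^{\dec}=\sum_a\big(\E_aI_{\beta-\alpha_a}+I_{\beta-\alpha_a}\E_a\big).
\]
It is zero if $\beta$ has height two.

\begin{proposition}\label{ideal}
Let $\kk$ be a field, and let $J$ be stable with $I^{\dec}_\beta\subset J\subset I_\beta$. Let $K(J)$ be the ideal of $\tY$ generated by $I^-$, $J$ and all $I_\gamma$ with $\gamma\not\ge\beta$. Then $K(J)\cap T_\beta=J$.
\end{proposition}

\begin{proof}
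Put $G=J+\sum_{\gamma\not\ge\beta}I_\gamma$ and $\mathbf J=T^+GT^+$. Then $\mathbf J\cap T_\beta=J$. We have $GY^0\subset Y^0G$, and \eqref{lower} gives $[G,F]\subset Y^0G$ for every letter $F$. Since $T^+$ satisfies the same two inclusions, so does $\mathbf J$, by the Leibniz rule. Hence $T^-Y^0\mathbf J$ is a right ideal. It is a left ideal because $\tY=T^-Y^0T^+$.

The same argument with $I^+$ in place of $G$, followed by $\tau$, shows that $I^-Y^0T^+$ is an ideal. Thus $K(J)=I^-Y^0T^++T^-Y^0\mathbf J$. By Lemma \ref{tri}, this meets $T^+$ in $\mathbf J$.
\end{proof}

\section{Special cases: characteristic $2$}

In this section $\kk$ is a field of characteristic $2$. When $\mu=(1,1)$ and $|1|=|2|$, we put, over any ring,
\[
\rho_r=[E_{12}^{(r)},E_{12}^{(r+1)}]-\sigma_1(E_{12}^{(r)})^2\qquad(r\ge1).
\]
This is an instance of \eqref{EE1}.

\begin{lemma}\label{rankone}
For each $r$ there is a stable subspace of $I_{2\alpha_1}$ which contains $\rho_s$ for all $s\ne r$, but not $\rho_r$.
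\end{lemma}

\begin{proof}
Identify $T_{2\alpha_1}$ with $\kk[x,y]$ by $E_{12}^{(r+1)}E_{12}^{(s+1)}\mapsto x^ry^s$, and put $z=x+y+1$. The relations \eqref{EE1} become $z(x^ry^s-x^sy^r)/(y-x)$. By Lemma \ref{span}, $I_{2\alpha_1}=z\,\kk[z,xy]$, and $\rho_r=z(xy)^{r-1}$. For $f\in T_{2\alpha_1}$ and $i=1,2$, \eqref{DE} gives
\begin{align*}
fD_{ii}(u)&=D_{ii}(u)\Big(1+\frac1{u+x}\Big)\Big(1+\frac1{u+y}\Big)f\\
&=D_{ii}(u)\Big(1+\frac z{(u+x)(u+y)}\Big)f.
\end{align*}
So every subspace between $z^2\kk[z,xy]$ and $I_{2\alpha_1}$ is stable. The $\rho_r$ form a basis of the quotient of these two spaces, and the lemma follows.
\end{proof}

Now let $\mu$ and $\so$ be arbitrary, and let $Y'$ be the Yangian for the sequence $0\cdots0$. Since signs are trivial, $Y$ is a quotient of $Y'$. By an \emph{odd square} we mean $(E_{ik}^{(r)})^2$ or $(F_{ki}^{(r)})^2$ with $|i|\ne|k|$ in $\so$.

\begin{lemma}\label{squares}
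For each odd square $z_0$, there is a quotient of $Y'$ in which $z_0\ne0$, all other odd squares vanish, and \eqref{DD} holds for $\so$.
\end{lemma}

\begin{proof}
For the shape $(1,\dots,1)$, the squares of all $E_{ik}^{(r)}$ and $F_{ki}^{(r)}$ are central in $Y'$ by \cite[Theorem 5.11]{BT}. The same follows for the shape $\mu$. Indeed, permuting the indices of a block is an automorphism of $Y'$, so we may assume that $i$ is last in its block. Then the $i$-th row of $E(u)$ is the same for both shapes, by \eqref{refine}.

For each ordered pair $(i,k)$ with $|i|\ne|k|$ and each $r$, let $z_{ik}^{(r)}$ be the corresponding odd square. Here we use the shape $\mu$ if $i$ and $k$ lie in different blocks, and the shape $(1,\dots,1)$ otherwise. These elements are central, vanish in $Y$, and have symbols $(e_{ik}^{r-1})^2$. As in \cite[\S3]{CH}, Proposition \ref{PBW} shows that the products of a monomial in the $z$'s with a supermonomial for $\so$ form a basis of $Y'$. Hence the $z$'s generate the kernel $\mathcal K$ of $Y'\to Y$.

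Let $\lambda:\mathcal K\to\kk$ take the coefficient of the basis element $z_0$. Let $\varepsilon:Y'\to\kk$ be the homomorphism that kills all $t_{ij}^{(r)}$. Then $\lambda(zy)=\lambda(z)\varepsilon(y)$ for each of the $z$'s and each $y\in Y'$, so $\ker\lambda$ is an ideal of $Y'$. It contains every $z$ except $z_0$. It also contains every element of $\mathcal K$ of block weight $0$, in particular the relations \eqref{odd} for the blocks of $D(u)$. So $Y'/\ker\lambda$ has the required properties.
\end{proof}

\section{Special cases: three adjacent blocks}

From now on, $E_{ij}$ without an argument or superscript means $E_{ij}^{(1)}$. A pair of distinct indices $\{j,h\}$ is \emph{critical} if $\sigma_j+\sigma_h\notin\kk^\times$. For $\kk\ne0$ this means that $|j|\ne|h|$ or $2\notin\kk^\times$.

In this section $\kk$ is a field and $B_c$ is an inner block.

\begin{lemma}\label{critical}
Suppose that $B_c=\{j,h\}$ is critical, and put $\beta=\alpha_{c-1}+\alpha_c$. There is a stable $J\subset I_\beta$ which contains every $[E_{ih}^{(r)},E_{jk}^{(s)}]$ and no $[E_{ij},E_{hk}]$, where $i\in B_{c-1}$ and $k\in B_{c+1}$.
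\end{lemma}

\begin{proof}
Let $P\subset T_\beta$ be spanned by the words that begin at node $c$ or contain a letter of level at least $2$. It is stable by \eqref{DE}. The quotient $T_\beta/P$ has basis $E_{ip}E_{qk}$ with $p,q\in B_c$, and we grade it by the coefficient $\omega$ of $\epsilon_h$ in the weight. Put
\[
\Theta_{ik}=E_{ij}E_{jk}+E_{ih}E_{hk}.
\]
Since $\sigma_h=-\sigma_j$ in $\kk$, both \eqref{EE2} and \eqref{EE4} are multiples of $\Theta_{ik}$ modulo $P$. By Lemma \ref{span}, the image of $I_\beta$ in $T_\beta/P$ is therefore $L=L_{-1}\oplus L_0\oplus L_1$, where the three summands are spanned by the $E_{ih}E_{jk}$, the $\Theta_{ik}$ and the $E_{ij}E_{hk}$, respectively. We show that $L_{-1}\oplus L_0$ is stable. Its preimage in $I_\beta$ is then the required $J$.

By \eqref{DE}, moving $D_{pq}(u)$ to the left of a weight vector $f$ gives $\sum_mD_{pm}(u)f_m(u)$, where the weight of $f_m(u)$ is that of $f$ plus $\epsilon_m-\epsilon_q$. So $\omega$ changes by at most $1$, and it does not change unless $p,q\in B_c$. As $L$ is stable, it only remains to treat $f=\Theta_{ik}$ with $p,q\in B_c$.

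Modulo letters of level at least $2$, \eqref{DE} reads
\begin{align*}
[D_{pq}(u),E_{im}]&\equiv-\theta_{iqm}u^{-1}D_{pm}(u)E_{iq},\\
[D_{pq}(u),E_{mk}]&\equiv\delta_{qm}\sigma_qu^{-1}\sum_{l\in B_c}D_{pl}(u)E_{lk}
\end{align*}
for $m\in B_c$. With $\eta=\sigma_q(-1)^{(|p|+|q|)(|i|+|q|)}$, the Leibniz rule gives
\[
[D_{pq}(u),\Theta_{ik}]\equiv u^{-1}\sum_{m\in B_c}\big(\eta E_{iq}D_{pm}(u)-\theta_{iqm}D_{pm}(u)E_{iq}\big)E_{mk}.
\]
The expression in parentheses is $-\theta_{iqm}[D_{pm}(u),E_{iq}]\equiv u^{-1}D_{pq}(u)E_{im}$. Hence $[D_{pq}(u),\Theta_{ik}]\equiv u^{-2}D_{pq}(u)\Theta_{ik}$, which completes the proof.
\end{proof}

\begin{lemma}\label{cubic}
Suppose that $B_c=\{j\}$, and let $i,h\in B_{c-1}$ and $k,l\in B_{c+1}$.
\begin{enumerate}
\item If $i\ne h$ or $|i|=|j|$, then $[E_{ij},[E_{hj},E_{jk}]]\notin I^{\dec}_{2\alpha_{c-1}+\alpha_c}$.
\item If $k\ne l$ or $|k|=|j|$, then $[[E_{ij},E_{jk}],E_{jl}]\notin I^{\dec}_{\alpha_{c-1}+2\alpha_c}$.
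\end{enumerate}
\end{lemma}

\begin{proof}
Write the element as $[X,[Z,W]]$ in case (1) and as $[[W,X],Z]$ in case (2). Thus $X$ and $Z$ lie at the same node $a$, and they are distinct or even. Choose scalars with $z_2-z_1=\sigma_j$, and define a functional on $T_{2\alpha_a}$ by
\[
\phi(X^{(r+1)}Z^{(s+1)})=z_1^rz_2^s,\qquad \phi(Z^{(r+1)}X^{(s+1)})=(-1)^{|X||Z|}z_1^rz_2^s,
\]
with $\phi=0$ on all other words. Consider \eqref{EE1} for $[X^{(r+1)},Z^{(s+1)}]$. The sign on its right side is $\sigma_j$ in case (1) and $\sigma_j(-1)^{|X||Z|}$ in case (2). In both cases $\phi$ takes the two sides to
\[
z_1^rz_2^s-z_1^sz_2^r\qquad\text{and}\qquad\sigma_j\,\frac{z_1^rz_2^s-z_1^sz_2^r}{z_2-z_1},
\]
which are equal. Interchanging $X$ and $Z$ changes $\phi$ only by a sign, so $\phi(I_{2\alpha_a})=0$ by Lemma \ref{span}.

For $f\in T_{2\alpha_a}$, put $\lambda(fW^{(t+1)})=\phi(f)z_1^t$ in case (1) and $\lambda(W^{(t+1)}f)=z_2^t\phi(f)$ in case (2). Let $\lambda$ vanish on all other words. Then $\lambda$ kills every product of a letter and an element of $I_{2\alpha_a}$, in either order. The space $I_{\alpha_{c-1}+\alpha_c}$ is spanned by \eqref{EE2}. On the product of such a relation with a letter, $\lambda$ is zero or a multiple of $z_2-z_1-\sigma_j=0$. So $\lambda$ vanishes on $I^{\dec}$, while its value on the given element is $1$.
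\end{proof}

\section{The general case}

Call the node $a$ \emph{thin} if $\mu_a=\mu_{a+1}=1$. A thin node is \emph{even} or \emph{odd} according to the parity of its letters. It is \emph{critical} if $B_a\cup B_{a+1}$ is critical, and \emph{special} if it is critical and $1<a<n-1$.

Let $\R\subset T^+$ consist of the following elements. In (R1)--(R5), \emph{one} choice of indices is made, arbitrarily, for each element named.
\begin{enumerate}
\item[(R1)] For nodes $a$, $b$ with $b>a+1$: $[E_{ij},E_{hk}]$, with the letters at $a$ and $b$.
\item[(R2)] For each inner block with $\mu_c\ge2$: $[E_{ij},E_{hk}]$ with $j\ne h$ in $B_c$. If $B_c=\{j,h\}$ is critical, also $[E_{ih},E_{jk}]$.
\item[(R3)] For each special node $(\{j\},\{h\})$: $[[E_{ij},E_{jh}],[E_{jh},E_{hk}]]$.
\item[(R4)] For each odd thin node $(\{j\},\{h\})$ that is not special: $E_{jh}^2$.
\item[(R5)] For each node $a$ not covered by (R3) or (R4):
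\begin{enumerate}
\item[(a)] $[E_{ij},[E_{hj},E_{jk}]]$, if $B_{a+1}=\{j\}$ is inner;
\item[(b)] $[[E_{ij},E_{jk}],E_{jl}]$, if $B_a=\{j\}$ is inner;
\item[(c)] $[E_{ij},E_{hk}]$ at node $a$, if $a$ is not thin and neither (a) nor (b) applies.
\end{enumerate}
Here the two letters at node $a$ must have distinct row indices if $\mu_a\ge2$, and distinct column indices if $\mu_{a+1}\ge2$.
\item[(R6)] If $\mu=(1,1)$ and the node is even: $\rho_1$ if $2\in\kk^\times$, and all $\rho_r$ otherwise.
\item[(R7)] If $\mu=(1,1,1)$ and both nodes are critical:
\[
[E_{12}^{(2)},E_{23}]-[E_{12},E_{23}^{(2)}]-\sigma_2E_{12}E_{23}.
\]
\item[(R8)] If $2\notin\kk^\times$: $(E_{ik}^{(r)})^2$ for all $r\ge1$ and all $i<k$ in different blocks with $|i|\ne|k|$. Here $E_{ik}^{(r)}\in T^+$ is defined by \eqref{root}, with $j$ first in its block.
\end{enumerate}
All of these vanish in $Y$. For (R1)--(R5), this is because $E_{ij}=t_{ij}^{(1)}$ and the $\sigma_it_{ij}^{(1)}$ satisfy the relations of $U(\gl_{M|N})$. The others were verified in Section 3.

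\begin{theorem}\label{main}
For every commutative ring $\kk$, every $\mu$ and every $\so$, the super Yangian $Y_{M|N}$ is generated by the $D$'s and the letters $E$, $F$, subject only to \eqref{DD}--\eqref{EF} and the vanishing of $\R\cup\tau\R$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $\kk\ne0$.
\begin{enumerate}
\item If $2\in\kk^\times$ or $MN=0$, no element of $\R\cup\tau\R$ lies in the ideal of $\tY$ generated by the others.
\item Otherwise, the same is true of the elements \textup{(R8)} and their images under $\tau$.
\item The kernel of $\tY\to Y$ is a finitely generated ideal if and only if $\R$ is finite, that is, if and only if $2\in\kk^\times$, or $n=1$, or $MN=0$ and $\mu\ne(1,1)$.
\end{enumerate}
\end{theorem}

We begin with Theorem \ref{main}. Let $\widehat Y$ be the quotient of $\tY$ by $\R\cup\tau\R$, filtered by degree, and put $A=\gr\widehat Y$. For $i,j$ in equal or adjacent blocks, let $e_{ij}^r\in A$ be $\sigma_i$ times the symbol of the generator with indices $i,j$ and level $r+1$. By \eqref{DD}--\eqref{EF}, two of these elements satisfy \eqref{loop} unless both come from $E$'s or both from $F$'s. The top components of the elements of $\R$ also vanish in $A$.

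The form of these relations is unchanged if we reverse all products, transpose all indices and reverse the order of the blocks. So each deduction below has a \emph{mirror image}.

We also use \emph{substitution}. Suppose that a bracket expression in the $e$'s vanishes, and that a block $B$ contributes just one of its index positions. Bracketing with $e_{pq}^m$ ($p,q\in B$) replaces that index by any other index of $B$, and raises the degree of its factor by any $m\ge0$.

The same conclusion holds if $B$ contributes exactly two row indices $i\ne h$ to a single bracket monomial $v(i,h)$. Indeed, $e_{ii}^m$ and $e_{hh}^m$ raise the two degrees separately. Next, $e_{pi}^0$ gives $v(p,h)=0$ for all $p\in B$. Then $e_{qh}^0$ gives $v(p,q)\pm\delta_{ph}v(q,h)=0$, so $v(p,q)=0$. Two column indices are treated by the mirror image.

\begin{lemma}\label{small}
The following hold in $A$, for all degrees.
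\begin{enumerate}
\item[(a)] If $e_{ij}^r$ and $e_{hk}^s$ come from letters $E$ at nodes $a\le b$, and $j\ne h$, then $[e_{ij}^r,e_{hk}^s]=0$.
\item[(b)] For $i,j,k$ in three consecutive blocks, $[e_{ij}^r,e_{jk}^s]$ depends only on $i$, $k$ and $r+s$. Denote it by $e_{ik}^{r+s}$.
\item[(c)] For $i,h\in B_a$, $j\in B_{a+1}$ and $k,l\in B_{a+2}$, we have $[e_{ij}^r,e_{hk}^s]=0=[e_{ik}^r,e_{jl}^s]$.
\item[(d)] For $i,j,h,k$ in four consecutive blocks, $[e_{ih}^r,e_{jk}^s]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: distant nodes.} For $b>a+1$, (a) follows from (R1) by substitution.

\emph{Step 2: an inner block with $\mu_c\ge2$.} Put $C_{jh}(r,s)=[e_{ij}^r,e_{hk}^s]$ for $j,h\in B_c$. By (R2) and substitution, $C_{jh}$ vanishes for one pair $j\ne h$ and all $i,k,r,s$. We claim that it vanishes for all pairs $j\ne h$.

If $\mu_c\ge3$ and $p\ne j,h$, then $\ad e_{jp}^0$ replaces $j$ by $p$, and $\ad e_{ph}^0$ replaces $h$ by $p$. These moves reach every pair. If $\mu_c=2$ and $B_c$ is critical, both pairs occur in (R2). If $\mu_c=2$ and $B_c$ is not critical, then $e_{jh}^0$ is even, $2\in\kk^\times$, and $(\ad e_{jh}^0)^2C_{jh}=-2C_{hj}$. This proves the claim, which is (a) for the nodes $c-1$ and $c$.

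Applying \eqref{assoc} to $e_{ij}^r$, $e_{jh}^m$, $e_{hk}^s$ gives $C_{hh}(r+m,s)=C_{jj}(r,s+m)$ for $j\ne h$. The cases $m=0,1$ prove (b) for this block.

\emph{Step 3: two letters at the same node $a$.} If the node is thin, write $g^r$ for the symbols at this node. It then suffices to show $[g^0,g^s]=0$ for all $s$, because a diagonal element of degree $r$ turns this into $[g^r,g^s]+[g^0,g^{r+s}]=0$.

In case (R3), substitution gives $[[e_{ij}^r,g^0],[g^0,e_{hk}^s]]=0$. Bracketing on the right with $e_{kh}^0$ yields
\begin{equation}\label{star}
[[e_{ij}^r,g^0],g^s]=0.
\end{equation}
For $r=0$, bracketing this on the left with $e_{ji}^0$ yields $[g^0,g^s]=0$.

In case (R4), apply $\ad e_{jj}^s$ to $(g^0)^2=0$.

In case (R5a), substitution gives
\begin{equation}\label{cub}
[e_{ij}^r,[e_{hj}^s,e_{jk}^t]]=0
\end{equation}
for all $i,h,k,t$, with $r,s$ arbitrary if $\mu_a\ge2$ and $r=s=0$ if $\mu_a=1$. Bracketing on the right with $e_{kj}^0$ yields $[e_{ij}^r,e_{hj}^{s+t}]=0$, as required. Case (R5b) is the mirror image, and case (R5c) follows by substitution.

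In case (R6), map $\kk[x,y]$ linearly to $A$ by $x^ry^s\mapsto g^rg^s$. The kernel is closed under multiplication by $x^m+y^m$, which corresponds to $\ad e_{11}^m$. The top component of $\rho_r$ is $(y-x)(xy)^{r-1}$. Now $\kk[x+y,xy]$ is spanned over $\kk[x+y]$ by the powers of $xy$. If $2\in\kk^\times$, it is generated as a ring by $x+y$ and $x^2+y^2$. In either case the kernel contains $(y-x)\kk[x+y,xy]$, and so it contains every $x^ry^s-x^sy^r$. This completes the proof of (a).

\emph{Step 4: an inner block $B_c=\{j\}$.} Put $C(r,s)=[e_{ij}^r,e_{jk}^s]$. By substitution, (b) follows once $C(1,0)=C(0,1)$ for one pair $(i,k)$. If both nodes $c-1$ and $c$ are thin, critical and not special, then $\mu=(1,1,1)$ and this is (R7). Up to mirror image, three cases remain.

Suppose that node $c-1$ is not thin. Bracket \eqref{cub}, with $i\ne h$ and all degrees $0$, on the left with $e_{ji}^1$. The bracket $[e_{ji}^1,e_{hj}^0]=\pm e_{hi}^1$ supercommutes with $e_{jk}^0$. So only $[e_{ji}^1,e_{ij}^0]=e_{jj}^1\pm e_{ii}^1$ contributes, and we get $C(0,1)-C(1,0)=0$ for the pair $(h,k)$.

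Suppose that node $c-1$ is thin and not critical. The same operation with $i=h$ gives $(C(0,1)-2C(1,0))+C(0,1)=0$, and $2$ is invertible.

Suppose that node $c$ is special, and put $B_{c+1}=\{k\}$ and $\eta=\sigma_j\sigma_k$. By \eqref{star}, $[C(0,0),e_{jk}^1]=0$. Bracketing on the right with $e_{kj}^0$ gives
\begin{align*}
0&=[C(0,0),e_{jj}^1-\eta e_{kk}^1]+\eta[e_{ij}^0,e_{jk}^1]\\
&=C(1,0)-(1+\eta)C(0,1)+\eta C(0,1).
\end{align*}
This completes the proof of (b).

\emph{Step 5: proof of} (c). The two identities are mirror images, so we treat the first. If $\mu_{a+1}\ge2$, write $e_{hk}^s=[e_{hp}^s,e_{pk}^0]$ with $p\ne j$ and use (a). If $\mu_{a+1}=1$ and $\mu_a\ge2$, use \eqref{cub}. If node $a$ is thin, then (a) and (b) give
\[
[g^r,[g^0,e_{jk}^s]]=\pm[g^0,[g^0,e_{jk}^{r+s}]].
\]
This vanishes by \eqref{cub} in case (R5), and by the mirror image of \eqref{star} in case (R3). In case (R4) it equals $\pm[(g^0)^2,e_{jk}^{r+s}]=0$.

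\emph{Step 6: proof of} (d). Suppose that the block of $j$ contains some $p\ne j$, and write $e_{ih}^r=[e_{ip}^r,e_{ph}^0]$. Both factors supercommute with $e_{jk}^s$, by (a) and (c). The mirror image applies if the block of $h$ has a second element. Otherwise the middle node is thin. If it is special, use (R3) and substitution. If not, then $g^0$ is even and $2\in\kk^\times$, and (a) and (c) give
\[
0=(\ad g^0)^2[e_{ij}^r,e_{hk}^s]=-2[e_{ih}^r,e_{jk}^s].\qedhere
\]
\end{proof}

By \eqref{assoc} and Lemma \ref{small}(a), an iterated bracket of symbols of letters $E$ at consecutive nodes, taken in increasing order, does not depend on the placement of the brackets. It is zero unless neighbouring indices match. If they do match, then by Lemma \ref{small}(b) it depends only on the first index $i$, the last index $k$ and the total degree $r$. We denote it by $e_{ik}^r$, and call the interval of nodes involved its \emph{support}.

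\begin{lemma}\label{large}
Any two of these elements $e_{ik}^r$ satisfy \eqref{loop}, and the odd ones have square zero.
\end{lemma}

\begin{proof}
For disjoint supports, \eqref{loop} follows from the preceding paragraph and Lemma \ref{small}(a). We must show that elements with overlapping supports supercommute.

First let $g$ come from a letter at a node $m$ in the support of $X$. Write $X=[[X_1,X_2],X_3]$, where $X_2$ involves those of the nodes $m-1,m,m+1$ that lie in the support, and $X_1$ or $X_3$ may be absent. Since $g$ supercommutes with $X_1$ and $X_3$, we may assume $X=X_2$. Supports of length one and two are covered by Lemma \ref{small}(a),(c). For length three, write $X=[e_{ih}^r,e_{hk}^0]$ with $h\in B_{m+1}$. Then $[g,e_{ih}^r]=0$ by (c). Also $[g,e_{hk}^0]$ is zero or has support $\{m,m+1\}$, so it supercommutes with $e_{ih}^r$ by (d). Hence $[g,X]=0$.

It follows that $[X,Z]=0$ whenever the support of $Z$ lies in that of $X$. In the remaining case we may assume that the support of $Z$ extends to the right of that of $X$. Write $Z=[Z_1,Z_2]$, where the support of $Z_1$ is the overlap. Then $[X,Z]=\pm[Z_1,[X,Z_2]]$. Here $[X,Z_2]$ is zero or has support containing that of $Z_1$, so $[X,Z]=0$.

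Finally, an odd $X$ satisfies $2X^2=[X,X]=0$. If $2\notin\kk^\times$, then $X^2=0$ by (R8).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A^-$, $A^0$, $A^+$ be the subalgebras of $A$ generated by the symbols of the $F$'s, $D$'s and $E$'s. The known instances of \eqref{loop} give $A=A^-A^0A^+$. Each factor is spanned by supermonomials: $A^0$ by \eqref{DD}, $A^+$ by Lemma \ref{large}, and $A^-$ by applying $\tau$. The products of these supermonomials map to a basis of $\gr Y$, by Proposition \ref{PBW}. So $A\to\gr Y$ is bijective, and hence so is $\widehat Y\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Pass to a residue field of $\kk$, chosen of characteristic $2$ if $2\notin\kk^\times$. This does not change the list, so we may assume that $\kk$ is a field. By applying $\tau$, it suffices to consider an element $\rho\in\R$. Let $\beta$ be its block weight.

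We prove (1) using Proposition \ref{ideal}, noting that $\tau\R\subset I^-$.

\emph{Case 1: $\beta$ has height two, and no other element of $\R$ has block weight $\ge\beta$.} Take $J=0$. Then $K(J)$ contains all the other relations, but not $\rho$, which is nonzero in $T^+$. By inspection of the list, this covers (R4) and (R5c), as well as (R6) and (R7) in characteristic $\ne2$. It covers (R2) unless the block is a critical pair, and (R1) unless $b=a+2$ and the node $a+1$ is special.

\emph{Case 2: $\rho$ is of type} (R5a) \emph{or} (R5b). No other element of $\R$ has block weight $\ge\beta$, since the node is not special. Take $J=I_\beta^{\dec}$ and use Lemma \ref{cubic}.

\emph{Case 3: $\rho$ is of type} (R2) \emph{for a critical pair.} The only other element of block weight $\ge\beta$ is the second relation of (R2). Take $J$ from Lemma \ref{critical}, with $j$ and $h$ in the appropriate order.

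\emph{Case 4: a special node $a=(\{j\},\{h\})$.} Exactly two elements of $\R$ have block weight $\ge\alpha_{a-1}+\alpha_{a+1}$. They are the element $Q$ of (R3) and an element $\rho'=[E_{i'j},E_{hk'}]$ of (R1). Merge $B_a$ and $B_{a+1}$ into a critical block, and apply Lemma \ref{merge}. By the last assertion of Lemma \ref{tri},
\[
\kappa(Q)=\pm[E_{ih},E_{jk}],\qquad\kappa(\rho')=[E_{i'j},E_{hk'}].
\]
Lemma \ref{critical} provides a stable $J$ for the merged shape which contains either prescribed one of these two elements and not the other. By Lemma \ref{merge}, all remaining elements of $\R\cup\tau\R$ are mapped into $K(J)$. So neither $Q$ nor $\rho'$ can be omitted.

\emph{Case 5:} (R6) \emph{in characteristic $2$.} Take $J$ from Lemma \ref{rankone}.

\emph{Case 6:} (R7) \emph{in characteristic $2$.} Here $MN=0$, and the other elements of $\R$ are the two cubic ones, which equal $[E_{12}^2,E_{23}]$ and $[E_{12},E_{23}^2]$. In characteristic $2$ the algebra $\tY_{(1,1,1)}$ does not depend on $\so$. Apply Proposition \ref{ideal} for the sequence $010$, with $J=0$. The ideal $K(J)$ contains $E_{12}^2$, $E_{23}^2$ and $\tau\R$, but not $\rho$. This proves (1).

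For (2), the field has characteristic $2$. The algebra in Lemma \ref{squares} is a quotient of $\tY$. Every element of $\R\cup\tau\R$ is an odd square or already vanishes in $Y'$. So all of them vanish in that algebra except the chosen odd square.

For (3), if $\R$ is finite we use Theorem \ref{main}. Conversely, if the kernel is finitely generated, then a finite subset of $\R\cup\tau\R$ generates it. By (1) and (2), this forces (R6) and (R8), and hence $\R$, to be finite. Finally, if $n\ge2$ and $MN>0$, some two indices in different blocks have opposite parities. This gives the stated criterion.
\end{proof}

\begin{corollary}
Let $2\in\kk^\times$, $N\ge3$ and $\mu=(1,\dots,1)$, and write $E_a=E_{a,a+1}^{(1)}$. Then $Y(\gl_N)$ is the quotient of $\tY_\mu$ by the relations
\[
[E_a,E_b]=0\quad(b>a+1),\qquad [E_a,[E_a,E_b]]=0\quad(|a-b|=1),
\]
and their images under $\tau$.
\end{corollary}

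\begin{proof}
No node is critical, so $\R$ consists of (R1), (R5a) and (R5b).
\end{proof}

\begin{corollary}\label{quad}
Let $\kk$ be a field of characteristic $\ne2$. The cubic and quartic relations \cite[(7.13)--(7.16)]{Pe2} can all be deleted from the parabolic presentation if and only if $\mu_c\ge2$ for every inner block, or $\mu=(1,1,1)$ and $\so\in\{010,101\}$.
\end{corollary}

\begin{proof}
The condition says exactly that $\R$ has no element of type (R3), (R5a) or (R5b). If it holds, every element of $\R$ is a multiple of one of the quadratic relations \eqref{EE1}--\eqref{EE3}, and Theorem \ref{main} applies. If $\R$ has a cubic element, the ideal in Case 2 above contains all the quadratic relations but not that element. If $\R$ has a quartic element $Q$, choose $J$ in Case 4 so that it omits $\kappa(Q)$. By Lemma \ref{critical}, $J$ contains all the $[E_{i'j}^{(r)},E_{hk'}^{(s)}]$. So $K(J)$ contains the image of every quadratic relation, but not $\kappa(Q)$.
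\end{proof}

The last argument works over every field, and the ideal also contains the images of all relations of block weight $2\alpha_b+\alpha_{b\pm1}$. Thus at a special node the quartic relation never follows from the quadratic and cubic ones, whatever the parities of the neighbouring nodes (compare \cite[\S2.2]{Ts}). In particular, the additional quartic relations imposed in characteristic $2$ in \cite{Hu,CH} cannot be dropped at any special node.

\end{document}
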